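\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Weil-Petersson geodesic loci via Shimura factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

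\begin{abstract}
We study the subvarieties of a moduli space of polarized Calabi-Yau manifolds that are totally geodesic for the Weil-Petersson metric, with no hypothesis on the Mumford-Tate group. We show that each of them is the preimage of a weakly special subvariety of a Shimura variety, inside a totally geodesic subvariety of uniformly bounded degree. This answers the questions of Hu, Shi, Yu and Zuo on the distribution and boundedness of such loci for every Calabi-Yau moduli space. In particular, the proper totally geodesic complex submanifolds fail to be Zariski dense precisely when the metric is locally irreducible and not locally symmetric. We also obtain an arithmeticity criterion for complex hyperbolic moduli spaces, which does not require the holonomy representation to be discrete.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the recent paper \cite{HSYZ}, Hu, Shi, Yu and Zuo take up a question of Yau about the totally geodesic subvarieties of a moduli space $M$ of polarized Calabi-Yau manifolds, equipped with its Weil-Petersson metric. We will call the irreducible closed algebraic ones of positive dimension \textbf{WP loci}. Among other things, they ask whether the proper totally geodesic submanifolds avoid a dense Zariski open subset of $M$, and whether the maximal proper WP loci have bounded degree. The aim of this paper is to answer these two questions for every $M$.

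Both answers are shown to be positive in \cite[Theorems C and D]{HSYZ} under the hypothesis, called (MT) there, that the derived Mumford-Tate group of $M$ is the full symplectic or orthogonal group. Some hypothesis is needed, as there are moduli spaces which are locally Hermitian symmetric \cite[Remark 1.3]{HSYZ}. This leaves the question of what happens between these two extremes. Moreover, even when (MT) holds, the degree bound of \cite{HSYZ} concerns only the maximal loci.

There is an evident way to produce many WP loci from a given one. To each WP locus $Y$ we attach a connected Shimura variety $\Sh(Y)$, possibly a point, together with a map $\pi_Y$ from a finite cover of $Y$ to $\Sh(Y)$ which is locally the projection of a Riemannian product. Weakly special subvarieties of $\Sh(Y)$ then pull back to totally geodesic subvarieties of $Y$. We find that, up to a bounded amount of data, this accounts for everything. Theorems \ref{thm:structure} and \ref{thm:distribution} and Corollary \ref{cor:maximal} combine to give:

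\begin{theorem}\label{thm:main}
Let $M$ be a moduli space of polarized Calabi-Yau $n$-folds with level structure, where $n\geq 3$ and $\dim M\geq 2$. There is a constant $N$ for which the following hold.
\begin{enumerate}
\item Every WP locus of $M$ is pulled back from $\Sh(Y)$, for some WP locus $Y$ of degree at most $N$.
\item Every maximal proper WP locus has degree at most $N$ or is pulled back from $\Sh(M)$.
\item The totally geodesic complex submanifolds $S$ with $0<\dim S<\dim M$ all lie in one proper Zariski closed subset of $M$ if and only if the Weil-Petersson metric is locally irreducible and not locally symmetric. In this case $\Sh(M)$ is a point.
\end{enumerate}
\end{theorem}

The first statement, which is new also under (MT), may be compared with the theorem of Eskin, Filip and Wright \cite{EFW} on orbit closures of translation surfaces. In Corollary \ref{cor:ball} we deduce that a complex hyperbolic $M$ with infinitely many maximal WP loci is, up to a finite cover, \'etale over an arithmetic ball quotient. For quotients of the ball by lattices this is the theorem of Bader, Fisher, Miller and Stover \cite{BFMS} and of Baldi and Ullmo \cite{BUl}; here we assume neither completeness nor discreteness.

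Our starting point is the Hodge-theoretic criterion for total geodesy of \cite{HSYZ}, along with the Ax-Schanuel theorem of Bakker and Tsimerman \cite{BT}. The way in which the latter yields a degree bound is familiar from work on the geometric Zilber-Pink conjecture \cite{DR,BKU,BUr}, which has been applied to non-rigid families of Calabi-Yau manifolds in \cite{CHSZ}. Two further steps are required. The first is to see that the subvariety of bounded degree produced by this method is again totally geodesic. The second is to describe the typical intersections inside it. Baldi, Klingler and Ullmo \cite{BKU} rule these out in level at least three, but the monodromy of a WP locus may have factors of any level. We use total geodesy to show that only Hermitian factors which are visible in the metric can contribute.

We do not settle Yau's finiteness question in the form of \cite[Conjecture E]{HSYZ}. The last section describes the loci for which we do obtain finiteness, and what remains to be done.
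\medskip

The paper is organized as follows. Section \ref{sec:review} recalls the results from Hodge theory that we need and fixes notation. In Section \ref{sec:factors} we decompose a WP locus according to its monodromy and construct $\Sh(Y)$. Section \ref{sec:hulls} places every WP locus inside one of bounded degree, and Section \ref{sec:typical} determines how it sits there; the key statement is Proposition \ref{prop:lie}. Finally, in Section \ref{sec:distribution} we draw the consequences for distribution and finiteness.

\section{Hodge Theory Review and Notation}\label{sec:review}

\subsection{The Weil-Petersson Metric}

We follow the conventions of \cite{HSYZ}. A Calabi-Yau $n$-fold is a smooth projective variety $X$ with $K_X\simeq\mathcal{O}_X$ and $H^j(X,\mathcal{O}_X)=0$ for $0<j<n$. We let $M$ be a smooth quasi-projective component of a moduli space of polarized Calabi-Yau $n$-folds with level structure, where $n\geq3$ and $\dim M\geq2$. The degree of a subvariety is that of its closure in a fixed projective embedding of $M$. All submanifolds are complex and connected.

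Primitive middle cohomology defines a polarized integral variation of Hodge structure $\VV$ on $M$, with Hodge filtration $F^\bullet$ and Higgs field $\theta$. We write $\Omega$ for a local generator of the line bundle $F^n$, and $|\cdot|$ for the Hodge norm. The operators $\theta_v$ commute with each other, and
\begin{equation}\label{eq:KS}
T_xM\longrightarrow H^{n-1,1}_x,\qquad v\longmapsto\theta_v\Omega
\end{equation}
is an isomorphism. The Weil-Petersson metric is the K\"ahler metric $|v|=|\theta_v\Omega|/|\Omega|$.

\begin{definition}
A \textbf{WP locus} is an irreducible closed algebraic subvariety of $M$, of positive dimension, whose smooth locus is totally geodesic. It is \textbf{maximal} if it is maximal among WP loci different from $M$.
\end{definition}

\subsection{Monodromy}

Let $B\to M$ be a morphism from a smooth connected quasi-projective variety. We denote by $H_B$ the identity component of the Zariski closure of the monodromy of $\VV$ on $B$, and by $\fh_B$ its complexified Lie algebra. By \cite{De,An}, $H_B$ is a semisimple $\QQ$-group and $\fh_B$ is a subvariation of $\End(\VV_\CC)$. Neither changes if $B$ is replaced by a variety dominating it. The period map $\Phi$ on the universal cover of $B$ takes values in a single orbit of $H_B(\RR)^+$; we write $\check D_B$ for the corresponding orbit of $H_B(\CC)$. For an irreducible closed $Y\subset M$, the symbols $H_Y$, $\fh_Y$ and $\check D_Y$ refer to the smooth locus of $Y$, or equivalently to a resolution.

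Put $\fg=\fh_B$. At each point we have a grading $\fg=\bigoplus\fg^k$, where $\fg^k$ sends $H^{p,q}$ to $H^{p+k,q-k}$. Thus
\[
\theta(TB)\subset\fg^{-1},\qquad \fg^{0}\Omega\subset\CC\Omega,\qquad \fg^{>0}\Omega=0,\qquad \dim\check D_B=\dim\fg^{<0}.
\]
For $x\in\fg^k$ the conjugate $\bar x$ lies in $\fg^{-k}$ and is, up to sign, the adjoint $x^*$ of $x$ for the Hodge metric. The Killing form $\kappa$ pairs $\fg^k$ with $\fg^{-k}$ and polarizes $\fg$, so that
\begin{equation}\label{eq:killing}
\kappa(x,\bar x)\neq0\qquad\text{for } 0\neq x\in\fg^k .
\end{equation}
The grading is given by $\operatorname{ad}E$ for a unique $E\in\fg$, and $\bar E=-E$. Every ideal $\fa\subset\fg$ is therefore graded, and by \eqref{eq:killing} it is stable under conjugation. As $\fa$ is preserved by $H_B(\RR)^+$, the dimensions of $\fa^k$ and $\fa^{-1}\Omega$ do not depend on the point.

The following fact is well known (compare \cite{Ro}).

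\begin{lemma}\label{lem:generate}
The Lie algebra $\fg^{<0}$ is generated by $\fg^{-1}$.
\end{lemma}

\begin{proof}
Let $\fq$ be the sum of $\fg^{\geq0}$ and the subalgebra generated by $\fg^{-1}$. By the Jacobi identity it is a subalgebra, so it belongs to a parabolic subgroup $Q\subset H_B(\CC)$. Griffiths transversality shows that the composite of $\Phi$ with $\check D_B\to H_B(\CC)/Q$ is constant. Its value is fixed by a Zariski dense subgroup of $H_B$, so $\fq=\fg$.
\end{proof}

\subsection{Total Geodesy}

For an irreducible closed subvariety $Y\subset M$ define
\[
\delta(Y)=\dim\fh_Y^{-1}\Omega-\dim Y,\qquad c(Y)=\dim\fh_Y^{<0}-\dim Y .
\]
By \eqref{eq:KS} we have $\delta(Y)\geq0$. We will use three results of Hu, Shi, Yu and Zuo.

\begin{theorem}\label{thm:HSYZ}
Let $Y\subset M$ be irreducible, closed and of positive dimension, and let $S\subset M$ be a totally geodesic submanifold of positive dimension.
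\begin{enumerate}
\item $Y$ is a WP locus if and only if $\delta(Y)=0$.
\item The Zariski closure of $S$ is a WP locus.
\item If $\nu$ is normal to $S$ at $s$, then for all $s'\in S$ near $s$ the vectors $\theta_\nu\Omega(s)$ and $\Omega(s')$ are orthogonal for the flat Hermitian form given by the polarization.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Proposition G and Lemma 2.3]{HSYZ} for the first statement, \cite[Theorem A]{HSYZ} for the second and \cite[Lemma 2.1]{HSYZ} for the third. None of these assumes (MT).
\end{proof}

We will also need the Ax-Schanuel theorem, in the following form.

\begin{theorem}\label{thm:AS}
Let $A$ be a Zariski dense germ of a submanifold of $B$, and let $I\subset\check D_B$ be a closed algebraic subset containing $\Phi(A)$. Then
\[
\dim\check D_B-\dim I\leq\dim B-\dim A .
\]
\end{theorem}

\begin{proof}
If the inequality failed, then \cite[Theorem 1.1]{BT}, applied to $B\times I$, would place $A$ in a proper weakly special subvariety of $B$.
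\end{proof}

\subsection{Families}\label{sec:families}

By stratifying Chow varieties and applying generic topological triviality \cite[Corollaire 5.1]{Ve}, we may arrange the irreducible closed subvarieties of $M$ into countably many algebraic families $\cY\to T$, with $\cY\subset T\times M$ closed and $T$ smooth and irreducible, in such a way that:
\begin{itemize}
\item the members $Y_t$ of a family are distinct and have the same degree, and there are finitely many families of each degree;
\item the smooth loci of the $Y_t$ form a smooth, topologically locally trivial fibration $\cY^\circ\to T$.
\end{itemize}
We fix these once and for all and call them the \textbf{standard families}. The image of the fundamental group of a fibre is normal in $\pi_1(\cY^\circ)$. So $\fh_{Y_t}$ is an ideal of $\fh_{\cY^\circ}$, and is locally constant in $t$. In particular, $\delta$ and $c$ are constant on each standard family, and either all or none of its members are WP loci.

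\section{Shimura Factors}\label{sec:factors}

\subsection{Splitting a WP Locus}

We begin by checking that the singularities of a WP locus are harmless.

\begin{lemma}\label{lem:branch}
Let $Y$ be a WP locus, let $B\to Y$ be a resolution and let $b\in B$ lie over $y$. Then the germ of analytic subspace $A\subset(M,y)$ on which the Hodge filtration lies in $H_B(\CC)\cdot F_b^\bullet$ is smooth, and is a branch of $Y$. Consequently the normalization of $Y$ is smooth and is immersed in $M$.
\end{lemma}

\begin{proof}
The Zariski tangent space of $A$ is $\{v:\theta_v\in\fh_B^{-1}\}$. By \eqref{eq:KS} it injects into $\fh_B^{-1}\Omega$, which has dimension $\dim Y$. On the other hand, $A$ contains the image of a neighbourhood of $b$, so $\dim_y(A\cap Y)=\dim Y$. Thus $A$ is smooth and is a branch of $Y$. Every branch of $Y$ arises in this way, as $B\to Y$ is proper.
\end{proof}

Let $Y$ be a WP locus and put $\fg=\fh_Y$. Choose a connected finite \'etale cover $Y'$ of its normalization, on which the monodromy lies in $H_Y(\RR)^+$. Then every ideal $\fa\subset\fg$ defines a flat bundle on $Y'$. Since $\delta(Y)=0$, the map \eqref{eq:KS} identifies $TY'$ with $\fg^{-1}\Omega$, and we may define
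\[
T_\fa=\{v\in TY':\theta_v\Omega\in\fa^{-1}\Omega\}.
\]
This is a holomorphic subbundle, because $\fa^{-1}\Omega$ is the image of the holomorphic map of constant rank $F^{-1}\fa\otimes F^n\to F^{n-1}/F^n$.

Write $\fg=\bigoplus\fg_i$ as a sum of complex simple ideals. If $x\in\fg_i^{-1}$ and $y\in\fg_j^{-1}$ with $i\neq j$, then $y^*x\Omega=xy^*\Omega=0$, so $x\Omega$ and $y\Omega$ are orthogonal. The splitting $TY'=\bigoplus T_{\fg_i}$ is therefore both holomorphic and orthogonal, and so is parallel for the Chern connection. As the metric is K\"ahler, this is the Levi-Civita connection.

\begin{definition}
The ideal $\fg_i$ is \textbf{compact} if $\fg_i=\fg_i^0$. It is \textbf{symmetric} if $\fg_i=\fg_i^{-1}\oplus\fg_i^0\oplus\fg_i^1$ and $\fg_i^{-1}\Omega\neq0$.
\end{definition}

Suppose that $\fg_i$ is symmetric. The corresponding component $\Phi_i$ of the period map takes values in an irreducible Hermitian symmetric domain $D_i$, with tangent space $\fg_i^{-1}$, and $d\Phi_i(v)$ is the $\fg_i$-component of $\theta_v$. The $\fg_i^0$-module $\fg_i^{-1}$ is irreducible, so $x\mapsto x\Omega$ is injective on it. It follows that $d\Phi_i$ is an isomorphism on $T_{\fg_i}$ and vanishes on the other summands. Furthermore, $|x\Omega|/|\Omega|$ defines an invariant metric on $D_i$. Applying the local de Rham decomposition theorem, we have shown:

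\begin{proposition}\label{prop:split}
The splitting $TY'=\bigoplus T_{\fg_i}$ makes $Y'$ locally a product of K\"ahler manifolds, some of which may be points. If $\fg_i$ is symmetric, then the corresponding factor is isometric to an open subset of $D_i$, and the projection onto it is $\Phi_i$.
\end{proposition}

\subsection{The Shimura Factor}

Let $\fs\subset\fg$ be the sum of those $\QQ$-simple ideals \emph{all} of whose complex simple factors are symmetric or compact. Each of them has at least one symmetric factor, since a nontrivial semisimple group with compact real points has no Zariski dense subgroup preserving a lattice. Let $G$ be the adjoint $\QQ$-group of $\fs$ and let $D$ be the product of the domains $D_i$ for the symmetric $\fg_i\subset\fs$. Then $(G,D)$ is a connected Shimura datum.

After passing to a further finite cover $Y'$, the monodromy maps into a torsion-free arithmetic subgroup $\Gamma\subset G(\QQ)^+$. We obtain a period map
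\[
\pi_Y\colon Y'\longrightarrow\Sh(Y):=\Gamma\backslash D ,
\]
which is algebraic by Borel's theorem \cite[Theorem 3.10]{Bo}. By Proposition \ref{prop:split} it is locally the projection of a Riemannian product onto a factor. We call $\Sh(Y)$ the \textbf{Shimura factor} of $Y$; it is a point if $\fs=0$.

Recall that an irreducible closed subvariety of $\Sh(Y)$ is weakly special if and only if it is totally geodesic \cite[Theorem 4.3]{Mo}. Here we include points and $\Sh(Y)$ itself.

\begin{definition}
A subvariety of $Y$ is \textbf{pulled back from $\Sh(Y)$} if it is the image of an irreducible component of $\pi_Y^{-1}(W)$, for some weakly special $W\subset\Sh(Y)$.
\end{definition}

By the local product structure, every such subvariety of positive dimension is a WP locus.

\section{Bounded Hulls}\label{sec:hulls}

\subsection{Comparing Defects}

For an irreducible closed $Y\subset M$, put
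\[
K_Y=\{x\in\fh_Y^{-1}:x\Omega=0\}.
\]
Directly from the definitions,
\begin{equation}\label{eq:defect}
c(Y)=\delta(Y)+\dim K_Y+\dim\fh_Y^{\leq-2}.
\end{equation}
Now let $Z\subset Y$ be irreducible and closed. Choosing a smooth subvariety of a resolution of $Y$ which dominates $Z$, we obtain an inclusion of graded Lie algebras $\fh_Z\subset\fh_Y$. So the last two terms of \eqref{eq:defect} can only increase on passing from $Z$ to $Y$. If $\delta(Z)=0$, the same is true of the first term. In view of Theorem \ref{thm:HSYZ}(1), this proves:

\begin{lemma}\label{lem:defect}
Let $Z$ be a WP locus and let $Y\supset Z$ be an irreducible closed subvariety with $c(Y)\leq c(Z)$. Then $Y$ is a WP locus, and
\[
\dim K_Z=\dim K_Y,\qquad \dim\fh_Z^{\leq-2}=\dim\fh_Y^{\leq-2}.
\]
\end{lemma}

\subsection{A Uniform Degree Bound}

The next statement is a form of the geometric Zilber-Pink theorem. Since we need it for all WP loci at once, we give the proof, which follows the countability argument of \cite{DR,BKU,BUr}.

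\begin{proposition}\label{prop:hull}
There is a constant $N$ such that every WP locus $Z$ is contained in an irreducible closed subvariety $Y$ with $\deg Y\leq N$ and $c(Y)\leq c(Z)$.
\end{proposition}

\begin{proof}
Let $r$ be the rank of $\VV$ and let $P\to M$ be the frame bundle of the algebraic de Rham bundle. A frame $p\in P$ over $x$ extends to a flat frame near $x$, and so defines a germ of period map $\Phi_p$ from $(M,x)$ to a flag variety of $\CC^r$. The Gauss-Manin connection and the Hodge filtration are algebraic, so each finite jet of $\Phi_p$ depends algebraically on $p$.

There are finitely many conjugacy classes of connected semisimple subgroups of $\GL_r(\CC)$; let $H$ represent one of them. Put
\[
O_p=H\cdot\Phi_p(x),\qquad A_p=\Phi_p^{-1}(O_p),
\]
where $A_p$ is viewed as a germ of analytic subspace at $x$. Let $P(H,o,d)$ be the set of $p$ such that $\dim O_p=o$ and $A_p$ is smooth of dimension $d$.

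We claim that $P(H,o,d)$ is locally closed in the Zariski topology. On the locally closed set where $\dim O_p=o$, the $k$-th infinitesimal neighbourhood of $\Phi_p(x)$ in $O_p$ varies algebraically: it is parametrized by the truncated exponential on a complement to the Lie algebra of the stabilizer. So the $k$-th infinitesimal neighbourhoods $A_p^{(k)}$ of $x$ in $A_p$ are the fibres of a finite morphism, and their lengths are upper semicontinuous. Now $A_p$ is smooth of dimension $d$ exactly when $A_p^{(1)}$ has length $d+1$ and $A_p^{(k)}$ has length at least $\binom{d+k}{k}$ for all $k$. The first condition is locally closed and the others are closed, which proves the claim.

Let $\cY\to T$ be a standard family. Applying the same argument to the lengths of $A_p^{(k)}\cap Y_t$, we see that
\[
\{(p,t)\in P(H,o,d)\times T: A_p\subset Y_t\}
\]
is closed. Its projection $P_\cY\subset P(H,o,d)$ is therefore constructible.

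Next take any $p\in P(H,o,d)$ and let $Y$ be the Zariski closure of $A_p$, which is irreducible. Apply Theorem \ref{thm:AS} at a nearby point of $A_p$ where $Y$ is smooth, taking for $I$ the closure of $O_p\cap\check D_Y$. This gives $c(Y)\leq o-d$. Thus $P(H,o,d)$ is covered by the sets $P_\cY$, where $\cY$ runs over the standard families on which $c\leq o-d$. As $\CC$ is uncountable, a countable cover of a variety by constructible sets has a finite subcover. Let $N$ bound the degrees of the families in such subcovers, for the finitely many choices of $(H,o,d)$.

Finally, let $Z$ be a WP locus and let $x$ be a smooth point of it. Choose a frame $p$ over $x$ in which $H_Z(\CC)$ is one of the representatives $H$. By Lemma \ref{lem:branch}, $A_p$ is the germ of $Z$ at $x$, so $p\in P(H,o,d)$ with $o-d=c(Z)$. Hence this germ, and with it all of $Z$, lies in some $Y$ with $\deg Y\leq N$ and $c(Y)\leq c(Z)$.
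\end{proof}

\section{Typical Loci}\label{sec:typical}

\subsection{A Lie-Theoretic Statement}

It remains to understand what the two equalities of Lemma \ref{lem:defect} say about the position of $Z$ in $Y$. The point is that, for a WP locus, every element of $\fh_Y^{-1}$ is congruent modulo $K_Y$ to a value of the Higgs field, and these values commute.

\begin{proposition}\label{prop:lie}
Let $Y$ be a WP locus and let $\fg=\fh_Y$, graded by a point of $Y'$. Let $\fh\subset\fg$ be a graded subalgebra which is stable under conjugation and contains $K_Y$ and $\fg^{\leq-2}$. Then $\fh$ contains every simple ideal of $\fg$ that is neither symmetric nor compact.
\end{proposition}

\begin{proof}
Write $K=K_Y$ and let $\fn$ be the orthogonal complement of $\fh$ for the Killing form of $\fg$. By \eqref{eq:killing} we have $\fg=\fh\oplus\fn$. The space $\fn$ is graded, $[\fh,\fn]\subset\fn$ and $\fn^{\leq-2}=0$. In particular
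\begin{equation}\label{eq:nh}
[\fn^{-1},\fh^{-1}]=0 .
\end{equation}

Since $\fg^0\Omega\subset\CC\Omega$, the space $K$ is stable under $\fg^0$, and hence so is $\bar K\subset\fh^1$. For $x\in\fn^{-1}$, $k\in K$ and $y\in\fg^0$ we get $\kappa([x,\bar k],y)=\kappa(x,[\bar k,y])=0$. As $[x,\bar k]$ lies in $\fg^0$, this shows that
\begin{equation}\label{eq:nK}
[\fn^{-1},\bar K]=0 .
\end{equation}

Now let $x,x'\in\fn^{-1}$. Because $\delta(Y)=0$, there are tangent vectors $v,v'$ to $Y'$ with $\theta_v=x+k$ and $\theta_{v'}=x'+k'$, where $k,k'\in K$. Using \eqref{eq:nh}, the relation $[\theta_v,\theta_{v'}]=0$ becomes
\[
u:=[x,x']=-[k,k'].
\]
By \eqref{eq:nK} the element $u$ commutes with $\bar K$. Therefore
\[
\kappa(u,\bar u)=-\kappa(u,[\bar k,\bar k'])=-\kappa([u,\bar k],\bar k')=0,
\]
and $u=0$ by \eqref{eq:killing}. Together with \eqref{eq:nh}, this shows that $\fn^{-1}$ commutes with $\fg^{-1}$. By Lemma \ref{lem:generate} it commutes with all of $\fg^{<0}$.

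Suppose that some $x\in\fn^{-1}$ has a nonzero component $x_i$ in the simple ideal $\fg_i$. Then $x_i$ generates the adjoint representation of $\fg_i$ and is killed by $\fg_i^{<0}$. By the Poincar\'e-Birkhoff-Witt theorem $\fg_i$ lies in degrees $\geq-1$, hence in degrees $-1$, $0$ and $1$. If $\fg_i^{-1}\Omega$ were zero, then $\bar x_i$ would lie in $\bar K\subset\fh$, giving $\kappa(x_i,\bar x_i)=\kappa(x,\bar x_i)=0$, contrary to \eqref{eq:killing}. So $\fg_i$ is symmetric.

It follows that if $\fg_i$ is not symmetric, then $\fg_i^{>0}$ is orthogonal to $\fn$, and so lies in $\fh$. By conjugation, so does $\fg_i^{<0}$. These two spaces generate an ideal of $\fg_i$, which is all of $\fg_i$ unless $\fg_i$ is compact.
\end{proof}

\subsection{Algebraic Loci}

For an algebraic locus the subalgebra $\fh$ is defined over $\QQ$. This is what singles out the Shimura factor among the symmetric ones.

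\begin{theorem}\label{thm:structure}
Every WP locus $Z$ is pulled back from $\Sh(Y)$, for some WP locus $Y$ with $\deg Y\leq N$.
\end{theorem}

\begin{proof}
Let $Y$ be given by Proposition \ref{prop:hull}; it is a WP locus by Lemma \ref{lem:defect}. Let $Z'\subset Y'$ be an irreducible component of the preimage of $Z$ which dominates $Z$. At a general point of $Z'$ we have an inclusion $\fh_Z\subset\fg=\fh_Y$, defined over $\QQ$. By Lemma \ref{lem:defect}, it satisfies the hypotheses of Proposition \ref{prop:lie}.

Write $\fg=\fs\oplus\fa$, where $\fs$ is the ideal defining $\Sh(Y)$ and $\fa$ is the complementary ideal. By the definition of $\fs$, each $\QQ$-simple ideal of $\fa$ has a complex factor which is neither symmetric nor compact, and that factor lies in $\fh_Z$. But the largest ideal of $\fg$ contained in $\fh_Z$ is defined over $\QQ$. We conclude that $\fa\subset\fh_Z$.

Since $\delta(Z)=0$, the tangent space to $Z'$ at a general point corresponds to $\fh_Z^{-1}\Omega$. It therefore contains $T_\fa=\ker d\pi_Y$. Let $W$ be the closure of $\pi_Y(Z')$. As $\pi_Y$ is a submersion, $Z'$ has the same dimension as $\pi_Y^{-1}(W)$, so is a component of it. Near a general point, $Z'$ is the Riemannian product of a fibre of $\pi_Y$ and an open subset of $W$. As $Z'$ is totally geodesic, so is $W$.
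\end{proof}

If $Z$ is maximal, then the locus $Y$ above must be either $Z$ or $M$. So we have:

\begin{corollary}\label{cor:maximal}
Every maximal WP locus has degree at most $N$ or is pulled back from $\Sh(M)$. In particular, if the maximal WP loci have unbounded degree then $\dim\Sh(M)>0$.
\end{corollary}

\subsection{Transcendental Loci}

Proposition \ref{prop:lie} also applies to submanifolds which are not algebraic. There is no monodromy group in this case, so a substitute has to be constructed.

\begin{proposition}\label{prop:germ}
Let $S$ be a totally geodesic submanifold of positive dimension and let $Y$ be its Zariski closure. Then, at its points in the smooth locus of $Y$, the tangent space of $S$ contains $T_{\fg_i}$ for every simple ideal $\fg_i\subset\fh_Y$ that is not symmetric. In particular, if $\dim S<\dim Y$, then $Y$ locally splits off a Hermitian symmetric factor of positive dimension.
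\end{proposition}

\begin{proof}
By Theorem \ref{thm:HSYZ}(2), $Y$ is a WP locus. Shrink $S$ to a small neighbourhood of a point in the smooth locus of $Y$, and choose a flat frame. Put $\fg=\fh_Y$ and $e=\dim Y-\dim S$, and let $I\subset\check D_Y$ be the Zariski closure of $\Phi(S)$. It is irreducible, and has codimension at most $e$ by Theorem \ref{thm:AS}.

Fix $s\in S$ and grade $\fg$ by $s$, with grading element $E_s$. Let $N_s\subset\fg^{-1}\Omega$ correspond under \eqref{eq:KS} to the normal space of $S$ in $Y$. Consider the graded subspace
\[
\fm_s=\{x\in\fg^{-1}:x\Omega\perp N_s\}\oplus\fg^{\leq-2},
\]
which has codimension $e$ in $\fg^{<0}$. The map $x\mapsto\exp(x)F_s^\bullet$ is an open immersion of $\fg^{<0}$ into $\check D_Y$. If $x^{-1}$ denotes the part of $x$ in degree $-1$, then the component of $\exp(x)\Omega$ in $H_s^{n-1,1}$ is $x^{-1}\Omega$. So Theorem \ref{thm:HSYZ}(3) says that $\Phi$ maps a neighbourhood of $s$ in $S$ into $\exp(\fm_s)F_s^\bullet$. Comparing dimensions, $I$ is the closure of this set. In particular $I$ is smooth at $F_s^\bullet$ with tangent space $\fm_s$, and it is preserved by $\exp(\CC E_s)$. This holds for every $s\in S$.

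Let $H\subset H_Y(\CC)$ be the identity component of the intersection of the stabilizer of $I$ with its complex conjugate. Its Lie algebra $\fh$ is stable under conjugation and contains every $E_s$, so it is graded at each point of $S$. It also contains the derivatives of $s\mapsto E_s$. The components of these in degree $-1$ are the values of the Higgs field, so $\theta(T_sS)\subset\fh$ for all $s$. Integrating along paths, we find that $\Phi(S)$ lies in a single $H$-orbit. This orbit is algebraic and is contained in $I$, so it is open in $I$. Hence $\fh^{<0}=\fm_s$.

Thus $\fh$ contains $K_Y$ and $\fg^{\leq-2}$, while $T_sS$ corresponds to $\fh^{-1}\Omega$. The result follows from Proposition \ref{prop:lie}, as $T_{\fg_i}=0$ for compact $\fg_i$.
\end{proof}

\section{Distribution and Finiteness}\label{sec:distribution}

\subsection{Zariski Density}

Say that $M$ is \textbf{WP-fibred} if the members of some standard family are proper WP loci and sweep out a Zariski dense subset of $M$. In that case $\cY^\circ\to M$ is dominant, so $\fh_{\cY^\circ}=\fh_M$. By Section \ref{sec:families}, $\fa=\fh_{Y_t}$ is an ideal of $\fh_M$, and $\delta(Y_t)=0$ shows that the tangent bundle of $Y_t$ is $T_\fa$. By Proposition \ref{prop:split}, $M$ is then locally a nontrivial Riemannian product, with the $Y_t$ as leaves of one factor.

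\begin{proposition}\label{prop:dense}
The union of the proper WP loci is Zariski dense in $M$ if and only if one of the following holds:
\begin{enumerate}
\item $M$ is WP-fibred;
\item $\pi_M$ is \'etale, and $\Sh(M)$ contains a proper weakly special subvariety of positive dimension.
\end{enumerate}
\end{proposition}

\begin{proof}
The first condition clearly gives density. So does the second, because the Hecke translates of a subvariety are dense in $\Sh(M)$ and the image of $\pi_M$ is open.

Conversely, assume density. Suppose first that no proper WP locus is pulled back from $\Sh(M)$. By Theorem \ref{thm:structure}, each of them lies in a proper WP locus of degree at most $N$. These form finitely many standard families, one of which must sweep out a dense subset. So $M$ is WP-fibred.

Otherwise $\dim\Sh(M)>0$. If $\pi_M$ is \'etale, we are in the second case. If not, the components of its fibres give proper WP loci covering $M$. As there are only countably many standard families, $M$ is again WP-fibred.
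\end{proof}

We can now give the answer for all totally geodesic submanifolds, algebraic or not.

\begin{theorem}\label{thm:distribution}
The following are equivalent:
\begin{enumerate}
\item the Weil-Petersson metric on $M$ is locally irreducible and is not locally symmetric;
\item the union of the totally geodesic submanifolds $S$ with $0<\dim S<\dim M$ is not Zariski dense.
\end{enumerate}
When they hold, $\Sh(M)$ is a point and the maximal WP loci have bounded degree. Furthermore, every maximal proper irreducible closed analytic subvariety of positive dimension with totally geodesic smooth locus is then algebraic.
\end{theorem}

\begin{proof}
A K\"ahler manifold of dimension at least two which is locally reducible or locally symmetric has a proper totally geodesic complex submanifold of positive dimension through every point. So (2) implies (1).

Assume (1). By Proposition \ref{prop:split}, $\fh_M$ has no symmetric ideal, so $\Sh(M)$ is a point. By Proposition \ref{prop:germ}, the Zariski closure of any $S$ as in (2) is a proper WP locus. As $M$ is locally irreducible it is not WP-fibred, so these loci are not dense by Proposition \ref{prop:dense}. This proves (2).

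The degree bound is Corollary \ref{cor:maximal}. A maximal analytic subvariety as in the statement lies in the proper WP locus given by its Zariski closure, so must equal it.
\end{proof}

Since (MT) implies condition (2) by \cite[Theorem C]{HSYZ}, we see that (MT) may be replaced by the weaker condition (1) in Theorems B(i), C and D of \cite{HSYZ}. For Theorem C no further weakening is possible.

\subsection{Finiteness}

Loci of bounded degree are finite in number unless they move. We end by recording what motion forces. The vanishing of the Yukawa coupling in the next statement is a familiar property of non-rigid families \cite{LTYZ,VZ}.

\begin{proposition}\label{prop:moving}
All but finitely many WP loci $Z$ of degree at most $N$ have the following properties at each smooth point $z$.
\begin{enumerate}
\item The Yukawa coupling vanishes: $\theta_u^n\Omega=0$ for all $u\in T_zZ$.
\item There is a nonzero normal vector $\nu$ such that the holomorphic bisectional curvature of $M$ vanishes on $(u,\nu)$ for all $u\in T_zZ$.
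\end{enumerate}
\end{proposition}

\begin{proof}
With finitely many exceptions, $Z$ belongs to a standard family $\cY\to T$ with $\dim T>0$. Write $\fg=\fh_{\cY^\circ}$ as a sum of ideals $\fh_Z\oplus\fb$. The image of $\cY^\circ$ in $M$ has larger dimension than $Z$, so
\[
\dim\fg^{-1}\Omega>\dim Z=\dim\fh_Z^{-1}\Omega .
\]
We may therefore choose $y\in\fb^{-1}$ with $y\Omega\neq0$, and define $\nu\in T_zM$ by $\theta_\nu\Omega=y\Omega$. For $u\in T_zZ$, the operator $\theta_u$ commutes with $y$ and $y^*$. As in Section \ref{sec:factors}, this shows that $\nu$ is orthogonal to $u$. Since $y^*y\Omega$ is a multiple of $\Omega$, it also gives
\[
|\theta_u^k\,y\Omega|\,|\Omega|=|\theta_u^k\Omega|\,|y\Omega|\qquad\text{for all }k\geq0 .
\]
For $k=n$ the left hand side is zero, which proves (1). By the curvature formula \cite[Theorem 2.1]{Wa}, the bisectional curvature on $(u,\nu)$ is, up to normalization,
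\[
\frac{|\theta_u\theta_\nu\Omega|^2}{|\Omega|^2}-|u|^2|\nu|^2-|\langle u,\nu\rangle|^2 .
\]
So the case $k=1$ proves (2).
\end{proof}

\begin{corollary}\label{cor:ball}
Suppose that the holomorphic bisectional curvature of $M$ vanishes nowhere, as happens when $M$ is locally isometric to a complex ball. If $M$ contains infinitely many maximal WP loci, then a finite \'etale cover of $M$ admits an \'etale, locally isometric morphism to an arithmetic ball quotient.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:moving}, only finitely many WP loci have degree at most $N$. So $\dim\Sh(M)>0$ by Corollary \ref{cor:maximal}. The curvature assumption makes $M$ locally irreducible, so $\pi_M$ is a local isometry. It also forces the domain $D$ to have rank one, so $D$ is a ball.
\end{proof}

Finally, we return to Yau's question. Conjecture E of \cite{HSYZ} predicts that there are finitely many maximal WP loci whenever (MT) holds, and is proved there under an extra assumption on the logarithmic Kodaira-Spencer map. Corollary \ref{cor:maximal} and Proposition \ref{prop:moving} show that, whenever $\Sh(M)$ is a point, only finitely many maximal WP loci carry a nonzero Yukawa coupling. To obtain the full conjecture, it would suffice to show that the variety swept out by a moving family of WP loci is contained in a proper WP locus. We have not been able to prove this, and the conjecture remains open.

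\end{document}
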